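\documentclass[11pt]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[total={6.6in,9in}]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{cor}[lemma]{Corollary}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}

\newcommand{\vep}{\varepsilon}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\osc}{osc}

\begin{document}

\title{A fractal limit shape for the self-repellent branching random walk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study a binary branching random walk on the line with Gaussian steps, run for $N$ generations and penalised by $e^{-\beta}$ for each ordered pair of particles of the same generation at distance less than $\vep$. Bovier, Hartung and den Hollander found the minimal cost of a configuration up to constants. They conjectured that an optimal population fills an interval of length of order $L=(\beta\vep)^{1/3}2^{2N/3}$, on sites $\vep$ apart, and they left the Gibbs measure open. We prove that optimal and typical populations share a deterministic limit shape on the scale $L$, and that the extreme particles converge to its endpoints. The limit density has square-root edges and is nowhere differentiable on its support. Seen from a typical particle, the population converges to a lattice of spacing $\vep$. We also obtain two-term expansions of the minimal cost and of the free energy, and show that the same shape arises for general short-range repulsions.
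\end{abstract}

\tableofcontents

\section{Introduction}

This article concerns a population that doubles at every generation and is penalised for crowding. Since it cannot stop growing, it has to spread much faster than a free branching random walk. We determine how it does so.

Section \ref{sec:motiv} presents the problem together with an informal statement. Section \ref{sec:tents} collects the facts on dyadic expansions needed to describe the limit. The precise results are in Section \ref{sec:model}, and we compare them with earlier bounds in Section \ref{sec:comp}. The argument is summarised in Section \ref{sec:overview}, and neighbouring models are discussed in Section \ref{sec:related}.

\subsection{Branching and self-repulsion}\label{sec:motiv}

After $N$ generations, a binary branching random walk has $2^N$ particles in an interval of length of order $N$. Bovier and Hartung \cite{BH} proposed to prevent such densities by weighting a branching process with a penalty for close pairs. In their continuous-time model, the process responds by postponing its branching. Bovier, Hartung and den Hollander \cite{BHH} then introduced a discrete-time model in which branching is compulsory. They identified the length scale
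\begin{equation}\label{def:L}
L=(\beta\vep)^{1/3}2^{2N/3},
\end{equation}
where $\beta$ is the strength of the penalty and $\vep$ its range, and they proved that the minimal cost is of order $L^2$.

They conjectured that an optimal configuration covers an interval whose length is a constant times $L$, with the particles on sites $\vep$ apart. They also pointed out that their results do not describe typical configurations, for which entropy has to be taken into account. We answer both questions.

\begin{theorem}[informal version]
There is a probability density $\rho$ with support $[-b,b]$, independent of $\beta$ and $\vep$, such that the following holds for optimal and for typical configurations as $N\to\infty$. The last generation stretches from $-bL$ to $bL$, up to $o(L)$, and its distribution on the scale $L$ tends to $\rho$. Around a typical particle, it consists of equal clumps at spacing $\vep$. The density $\rho$ is continuous, and is differentiable at no point of $[-b,b]$.
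\end{theorem}

\subsection{Dyadic tents}\label{sec:tents}

Let $\T_n=\{0,1\}^n$, ordered lexicographically, and let $\T=\bigcup_{n\geq0}\T_n$ be the binary tree with root $\emptyset$. For $v\in\T_n$, we write $|v|=n$, we denote the parent of $v$ by $v^-$, and we denote its ancestor in $\T_k$ by $v|k$. We attach to $v$ a dyadic interval and a tent of height $1/2$:
\[
Q_v=[l_v,r_v],\qquad l_v=\sum_{i=1}^nv_i2^{-i},\qquad r_v=l_v+2^{-n},\qquad \Lambda_v(x)=2^n\operatorname{dist}(x,\R\setminus Q_v).
\]
These tents form the Faber--Schauder system. On $Q_v$, those of earlier generations are affine, while those of later generations vanish at the midpoint and at both ends. Hence the coefficients of a convergent series $T=\sum_v\gamma_v\Lambda_v$ satisfy
\begin{equation}\label{eq:schauder}
\gamma_v=2T\Big(\frac{l_v+r_v}{2}\Big)-T(l_v)-T(r_v).
\end{equation}
The choice $\gamma_v=2^{-|v|}$ gives Takagi's nowhere differentiable function \cite{Takagi}. Our limit is a nonlinear relative of this function.

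\subsection{The model: definitions and main results}\label{sec:model}

Fix $\beta,\vep>0$. A \emph{configuration} is a map $h:\T_0\cup\dots\cup\T_N\to\R$ with $h(\emptyset)=0$. We view it as a point of $\R^M$, where $M=2^{N+1}-2$. Put $\nabla h(v)=h(v)-h(v^-)$ and
\[
D(h)=\frac12\sum_{1\leq|v|\leq N}|\nabla h(v)|^2,\qquad
R_n(h)=\#\{(u,v)\in\T_n^2:\ u\neq v,\ |h(u)-h(v)|<\vep\}.
\]
The \emph{cost} and the \emph{partition function} are
\begin{equation}\label{def:S}
S(h)=D(h)+\beta\sum_{n=1}^NR_n(h),\qquad Z_N=(2\pi)^{-M/2}\int_{\R^M}e^{-S(h)}\,dh.
\end{equation}
The Gibbs measure $\mathbf P_N$ has density proportional to $e^{-S}$. It is the law of the branching random walk with standard normal steps, weighted by $\exp(-\beta\sum_nR_n)$. Since $S$ is lower semicontinuous and coercive, it has minimisers.

We now define the limit. Let $\delta(x)=\min(x,1-x)$. By Lemma \ref{lem:psi} below, the equation
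\begin{equation}\label{eq:E}\tag{E}
\psi(x)^2=\frac34\sum_{v\in\T}\Lambda_v(x)\int_0^1\frac{\Lambda_v(y)}{\psi(y)}\,dy,\qquad x\in[0,1],
\end{equation}
has exactly one continuous solution lying between two positive multiples of $\delta^{1/3}$, and $\psi(1-x)=\psi(x)$. Set
\[
f(x)=\int_{1/2}^x\frac{dy}{\psi(y)},\qquad b=f(1).
\]
Let $F$ be the inverse of $f$, extended by $0$ to the left of $-b$ and by $1$ to the right of $b$. The limit density and the limit cost are
\begin{equation}\label{def:rho}
\rho=F'=\psi\circ F,\qquad \kappa=2\int_0^1\psi=2\int_\R\rho^2.
\end{equation}
Appendix \ref{app} shows that $0.84<\kappa<0.91$. Finally, let $f_v$ be the mean of $f$ over $Q_v$, and define $H:\T\to[-b,b]$ by
\begin{equation}\label{def:H}
H(\emptyset)=0,\qquad H(v)=\tfrac12\big(H(v^-)+f_v\big).
\end{equation}

\begin{theorem}[Cost and free energy]\label{th:cost}
As $N\to\infty$,
\[
\min S=\kappa L^2-\beta2^{N+1}+O(N^32^{2N/3}),\qquad
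-\log Z_N=\kappa L^2+\frac{2\log2}{3}\,N2^N+O(2^N).
\]
\end{theorem}

\begin{theorem}[Limit shape]\label{th:shape}
For large $N$, there is a set $\G_N$ that contains every minimiser of $S$ and satisfies $\mathbf P_N(\G_N)\geq1-e^{-2^N}$, such that the following statements hold uniformly in $h\in\G_N$.
\begin{itemize}
\item[(i)] Both $\max_{\T_N}h$ and $-\min_{\T_N}h$ equal $bL+O(\sqrt N\,2^{N/2})$, and
\[
\sup_{y\in\R}\big|2^{-N}\#\{v\in\T_N:h(v)\leq Ly\}-F(y)\big|=O(\sqrt N\,2^{-N/6}).
\]
\item[(ii)] For some automorphism $\pi$ of the rooted tree, depending on $h$,
\[
\max_{|v|\leq N}\big|L^{-1}h(\pi v)-H(v)\big|\leq2^{-N/15}.
\]
\item[(iii)] Let $m_N=\vep2^N/L$. For every continuous function $\chi$ with compact support,
\[
2^{-N}\sum_{u\in\T_N}\bigg|\frac1{m_N}\sum_{v\in\T_N}\chi\big(h(v)-h(u)\big)-\rho\Big(\frac{h(u)}L\Big)\sum_{j\in\Z}\chi(j\vep)\bigg|\longrightarrow0.
\]
\end{itemize}
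Moreover, $\rho(y)$ lies between two positive multiples of $\sqrt{b-|y|}$ on $[-b,b]$, and $\rho$ is differentiable at no point of this interval.
\end{theorem}

The macroscopic shape does not depend on the form of the repulsion. Let $\phi:\R\to[0,\infty)$ be even, continuous and compactly supported, with $\phi(0)>0$. Define
\[
e_\ell=\min_\nu\iint\phi(x-y)\,\nu(dx)\nu(dy),\qquad e(\phi)=\sup_{\ell>0}\ell e_\ell,
\]
where $\nu$ ranges over the probability measures on $[0,\ell]$. Small values of $\ell$ show that $e(\phi)>0$, and the uniform measure shows that $e(\phi)\leq\int\phi$.

\begin{theorem}[Universality]\label{th:univ}
In \eqref{def:S}, replace $\beta R_n(h)$ by $\sum_{u\neq v\in\T_n}\phi(h(u)-h(v))$, and put $L=e(\phi)^{1/3}2^{2N/3}$. Then $\min S\sim\kappa L^2$ and $-\log Z_N\sim\kappa L^2$. The empirical distribution of $(h(v)/L)_{v\in\T_N}$ converges weakly to $\rho(y)\,dy$, both along any sequence of minimisers and in $\mathbf P_N$-probability.
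\end{theorem}

\subsection{Comparison with earlier results}\label{sec:comp}

Theorems 1.1 and 1.2 of \cite{BHH} give $cL^2\leq\min S\leq CL^2$, and they bound the width of a minimiser between $cL$ and $C\sqrt N\,L$. Theorem \ref{th:shape}(i) removes the factor $\sqrt N$, as conjectured in the remark that follows those theorems, and identifies the constant. Part (iii) establishes the conjectured arrangement on sites $\vep$ apart in the sense of a local limit. We do not claim that the particles lie exactly on a lattice at finite $N$.

The upper bound of \cite{BHH} comes from a flat profile and the lower bound from a tent-shaped one. Neither is the true profile. With the normalisation \eqref{def:S}, the best flat profile has asymptotic cost $(3/4)^{1/3}L^2$, whereas $\kappa^3<3/4$.\footnote{An intermediate lemma in the arXiv version of \cite{BHH} displays the lower constant $\frac23\,2^{2/3}$. This exceeds the constant for the flat profile, so it cannot hold with this normalisation. The theorems of \cite{BHH} have unspecified constants and are unaffected.}

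Entropy first appears in the second term of the free energy. Each of the roughly $2^{N+1}$ particles is, in effect, confined to a clump of width $2^{-N/3}$, which costs $\frac N3\log2$ per particle.

\subsection{Overview of the proof}\label{sec:overview}

Suppose that the last generations have quantile function $Lg$, where $g$ is increasing and has mean zero. This suggests the following computation, which is not needed for the proofs.
\begin{enumerate}
\item The cheapest way to reach these positions is harmonic on the tree. Its cost is $\frac12L^2\sum_v(\int\Lambda_vg')^2$.
\item Gathering the particles on a lattice of spacing $\vep$ halves the number of close pairs. The repulsion then costs about $L^24^{n-N}\int1/g'$ in generation $n$, and $\frac43L^2\int1/g'$ in total.
\item The sum of these two costs is convex in $g'$. Its Euler--Lagrange equation for $\psi=1/g'$ is \eqref{eq:E}.
\end{enumerate}

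We solve \eqref{eq:E} first and then use its solution as a test function. This bounds the repulsion from below by an affine function of the ordered positions, whose coefficients form a flow on the tree. Completing a square gives, for every configuration,
\[
S(h)\geq\kappa L^2-\beta2^{N+1}+\X(h)-O(NL).
\]
Here $\X\geq0$ is an explicit functional that measures the distance from the limit shape and from a lattice. The error is small enough to control individual particles, and $\X$ is simple enough to integrate.

Three ingredients already appear in \cite{BHH}: ordering each generation, extending harmonically, and moving the particles to a lattice. Our treatment of the repulsion uses a positive definite minorant of the interaction, as in linear programming bounds for energies \cite{CK}. We prove all these steps in the form that we need.

\subsection{Related models}\label{sec:related}

Without branching, the weight in \eqref{def:S} has a counterpart in the weakly self-avoiding walk, whose speed in dimension one is characterised by a variational problem \cite{GdH}. For branching Brownian motion, \cite{BH} solves a simplified model in which only the branching events are penalised. A Markov chain version of our model, with the penalty built into the transition probabilities, is studied in \cite{Markov}. Its law differs from $\mathbf P_N$, under which the first generations anticipate the crowding at time $N$.

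The clumps in Theorem \ref{th:shape}(iii) are an instance of the cluster crystals formed at high density by bounded repulsive potentials whose Fourier transform changes sign. See \cite{LLWL} for the physical criterion and \cite{Suto} for rigorous results on ground states.

\subsection{Structure of the article}

Section \ref{sec:profile} constructs the limit profile. Sections \ref{sec:lower} and \ref{sec:upper} bound the cost from below and from above. Section \ref{sec:Z} deals with entropy and completes the proof of Theorem \ref{th:cost}. Theorems \ref{th:shape} and \ref{th:univ} are proved in Sections \ref{sec:shape} and \ref{sec:univ}. Section \ref{sec:dim} gives the order of the cost in higher dimensions.

\subsection{Some notation}

For functions $p,q$ on the tree, we set $\langle p,q\rangle_k=\sum_{v\in\T_k}p(v)q(v)$ and $\|p\|_k^2=\langle p,p\rangle_k$. The oscillation of a function over an interval $J$ is written $\osc_J$. The letters $c$ and $C$ stand for positive constants that may depend on the parameters of the model, but never on $N$ or $h$. We write $x\asymp y$ when $cy\leq x\leq Cy$. Throughout, $N$ is large. We will often use the identity $\beta\vep4^N=L^3$.

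\section{The limit profile}\label{sec:profile}

In this section, we solve \eqref{eq:E}, express the increments of $H$ through $\psi$, and gather the estimates used later.

\subsection{The fixed point equation}

\begin{lemma}\label{lem:psi}
Equation \eqref{eq:E} has a unique continuous solution with $\psi\asymp\delta^{1/3}$. It is symmetric about $1/2$. With $\delta_v=\max_{Q_v}\delta$, its coefficients satisfy
\begin{equation}\label{eq:gamma}
\gamma_v:=\int_0^1\frac{\Lambda_v}{\psi}\asymp2^{-|v|}\delta_v^{-1/3}.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathcal K$ be the set of continuous functions $\psi\asymp\delta^{1/3}$ on $[0,1]$. It is complete for Thompson's metric $\sup_{(0,1)}|\log(\psi_1/\psi_2)|$, see \cite{Thompson}. Let $\Theta\psi$ be the square root of the right-hand side of \eqref{eq:E}. We check that $\Theta$ maps $\mathcal K$ into itself.

Let $\psi\in\mathcal K$ and $v\in\T_n$. The lower bound in \eqref{eq:gamma} follows from $\int\Lambda_v=2^{-n-2}$. If $Q_v$ contains neither $0$ nor $1$, the upper bound holds because $\delta\geq\delta_v/2$ on $Q_v$. Otherwise it follows by integrating $\delta^{-1/3}$.

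For $x\in Q_v$, we have $\delta_v\asymp\delta(x)+2^{-n}$ and $\Lambda_v(x)\leq\min(1,2^n\delta(x))$. In particular, $\gamma_v\leq C2^{-2n/3}$. At most one tent of each generation is nonzero at $x$, so the series converges uniformly, and
\[
\sum_v\gamma_v\Lambda_v(x)\leq C\sum_{n:\,2^{-n}\geq\delta(x)}2^{n/3}\delta(x)+C\sum_{n:\,2^{-n}<\delta(x)}2^{-n}\delta(x)^{-1/3}\leq C\delta(x)^{2/3}.
\]
For the converse, choose $n$ with $2^{-n-2}<\delta(x)\leq2^{-n-1}$. The first or the last $v\in\T_n$ has $\Lambda_v(x)>1/4$ and $\gamma_v\geq c\delta(x)^{2/3}$. Thus $\Theta\psi\in\mathcal K$.

The map $\Theta$ reverses order, and $\Theta(t\psi)=t^{-1/2}\Theta\psi$ for $t>0$. It is therefore a contraction of ratio $1/2$, and it has a unique fixed point. Symmetry follows from uniqueness.
\end{proof}

\subsection{The harmonic function $H$}

Define
\[
T=\tfrac43\psi^2=\sum_v\gamma_v\Lambda_v,\qquad A(v)=T(l_v)-T(r_v).
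\]
Then $A(\emptyset)=0$ and $A(v)=A(v0)+A(v1)$, so $A$ is a flow on the tree.

\begin{lemma}\label{lem:A}
For every $v\in\T$,
\begin{equation}\label{eq:rec}
A(v0)=\tfrac12\big(A(v)-\gamma_v\big),\qquad A(v1)=\tfrac12\big(A(v)+\gamma_v\big),\qquad H(v)=f_v-A(v).
\end{equation}
Moreover, $\nabla H=A$ and $\sum_vA(v)^2=\sum_v\gamma_v^2=\frac23\kappa$.
\end{lemma}

\begin{proof}
The first two identities restate \eqref{eq:schauder}. An integration by parts gives $\gamma_v=\int\Lambda_vf'=\frac12(f_{v1}-f_{v0})$. Hence $f_{v0}=f_v-\gamma_v$ and $f_{v1}=f_v+\gamma_v$.

The third identity holds at the root, since $f_\emptyset=0$ by symmetry. If it holds at $v$, then \eqref{def:H} gives, for $i\in\{0,1\}$,
\[
H(vi)-H(v)=f_{vi}-H(vi)=\tfrac12\big(f_{vi}-f_v+A(v)\big)=A(vi).
\]
This proves the third identity by induction, and it also shows that $\nabla H=A$.

Finally, \eqref{eq:rec} gives $\|A\|_{n+1}^2=\frac12\|A\|_n^2+\frac12\|\gamma\|_n^2$, so that
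\begin{equation}\label{eq:An}
\|A\|_n^2=\sum_{k<n}2^{k-n}\|\gamma\|_k^2.
\end{equation}
Summing over $n$, we get $\sum_vA(v)^2=\sum_v\gamma_v^2=\int T/\psi=\frac43\int\psi=\frac23\kappa$.
\end{proof}

\begin{cor}\label{cor:rho}
On $[-b,b]$, we have $\rho(y)\asymp\sqrt{b-|y|}$, and $\rho$ is nowhere differentiable.
\end{cor}

\begin{proof}
The first claim follows from $b-|f(x)|\asymp\delta(x)^{2/3}$ and $\rho(f(x))\asymp\delta(x)^{1/3}$. It rules out differentiability at $\pm b$.

At interior points, we use the classical argument for Takagi's function \cite{Billingsley}. If $\rho$ were differentiable at $f(x)$, with $0<x<1$, then $T=\frac43\rho^2\circ f$ would be differentiable at $x$. Its slopes $-2^nA(v_n)$ over nested intervals $Q_{v_n}\ni x$, with $v_n\in\T_n$, would then converge. But by \eqref{eq:rec} and \eqref{eq:gamma}, consecutive slopes differ in absolute value by $2^n\gamma_{v_n}\geq c$.
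\end{proof}

\subsection{Regularity estimates}

\begin{lemma}\label{lem:est}
The following estimates hold for all $n\geq1$ and $v\in\T_n$.
\begin{itemize}
\item[(i)] $|A(v)|\leq C\min\big(2^{-2n/3},\,n2^{-n}\delta_v^{-1/3}\big)$.
\item[(ii)] $\sum_{u\in\T_n}|A(u)|\leq bn$ and $\|A\|_n^2\leq Cn2^{-n}$.
\item[(iii)] If $J_1,\dots,J_p\subset[0,1]$ are intervals with disjoint interiors, then $\sum_i\osc_{J_i}T\leq C\log(2p)$.
\item[(iv)] $\big|\#\{u\in\T_n:H(u)<y\}-2^nF(y)\big|\leq Cn$ for all $y\in\R$.
\item[(v)] $H(v')-H(v)\geq c2^{-n}$ whenever $v'\in\T_n$ and $v'>v$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) By \eqref{eq:rec} and \eqref{eq:gamma},
\[
|A(v)|\leq\sum_{k<n}2^{k-n}\gamma_{v|k}\leq C2^{-n}\sum_{k<n}\delta_{v|k}^{-1/3}.
\]
It remains to use $\delta_{v|k}\geq\max(2^{-k-1},\delta_v)$.

(ii) Every generation satisfies $\sum_{u\in\T_k}\gamma_u\leq\frac12\int1/\psi=b$. Since $|A(u0)|+|A(u1)|\leq|A(u)|+\gamma_u$, the first bound follows. Next, \eqref{eq:gamma} gives $\|\gamma\|_k^2\leq C2^{-k}\int\delta^{-2/3}\leq C2^{-k}$. We insert this in \eqref{eq:An}.

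(iii) The terms of $T$ with $|u|<k$ have total variation at most $bk$. The remaining terms have a sum bounded by $C2^{-2k/3}$. Hence $\sum_i\osc_{J_i}T\leq bk+Cp2^{-2k/3}$, and we take $k=\lceil\frac32\log_2p\rceil$.

(iv) We have $F(f_v)\in Q_v$, so $\rho(f_v)\leq C\delta_v^{1/3}$. By Corollary \ref{cor:rho} and (i), on the segment between $f_v$ and $H(v)=f_v-A(v)$,
\[
\rho\leq C\big(\rho(f_v)+|A(v)|^{1/2}\big)\leq C\delta_v^{1/3}.
\]
Using (i) again, we find that every point of $Q_v$ is within $Cn2^{-n}$ of $F(H(v))$. Thus $H(v)<y$ implies $Q_v\subset[0,F(y)+Cn2^{-n}]$, while $H(v)\geq y$ implies $Q_v\subset[F(y)-Cn2^{-n},1]$. Counting these intervals proves (iv).

(v) Since $f'\geq1/\max\psi$, we have $f_{v'}-f_v\geq c2^{-n}$. By \eqref{def:H} and induction, $H$ is increasing on each generation, and $H(v')-H(v)\geq\frac12(f_{v'}-f_v)$.
\end{proof}

\section{The cost of a configuration: lower bound}\label{sec:lower}

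Let $h$ be a configuration. We denote by $h^*$ the configuration obtained by listing the positions of each generation in increasing order. The positions of generation $k$, and those of generation $k-1$ with each entry repeated twice, form two lists of equal length. By the rearrangement inequality, the increasing pairing of these lists minimises the sum of squared differences. Therefore
\begin{equation}\label{eq:sort}
\|\nabla h^*\|_k\leq\|\nabla h\|_k,\qquad 1\leq k\leq N.
\end{equation}

\subsection{The repulsion in one generation}

Define the distribution function of generation $n$ and the number of its particles in a sliding window:
\[
G_n(y)=2^{-n}\#\{v\in\T_n:h(v)\leq y\},\qquad W_n(y)=2^n\big(G_n(y)-G_n(y-\vep)\big).
\]
Since $\int W_n^2=\sum_{u,v\in\T_n}(\vep-|h(u)-h(v)|)_+$, we have
\begin{equation}\label{eq:split}
R_n+2^n=\frac1\vep\int W_n^2+K_n,\qquad K_n:=\frac1\vep\sum_{u,v\in\T_n}|h(u)-h(v)|\mathbf 1_{\{|h(u)-h(v)|<\vep\}}.
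\end{equation}
Let $\psi_n(y)$ be the maximum of $\psi$ over $J_n(y)=[G_n(y-\vep),G_n(y)]$. This function has compact support because $\psi(0)=\psi(1)=0$. We put
\[
V_n=\frac1\vep\int\Big(W_n-\frac{\vep2^n}L\psi_n\Big)^2.
\]

\begin{lemma}\label{lem:one}
For every configuration and every $1\leq n\leq N$,
\[
\frac\beta\vep\int W_n^2\geq\beta V_n+4^{n-N}\Big(\kappa L^2-\frac34L\sum_{k=1}^n\langle A,\nabla h^*\rangle_k-CnL\Big).
\]
\end{lemma}

\begin{proof}
Expanding the square in $V_n$ gives
\[
\frac\beta\vep\int W_n^2=\beta V_n+4^{n-N}\Big(\frac{2L^2}\vep\int|J_n(y)|\,\psi_n(y)\,dy-L\int\psi_n^2\Big).
\]
For each $s\in[0,\vep)$, the intervals $J_n(s+j\vep)$, $j\in\Z$, tile $[0,1]$, and at most $2^n$ of them are nondegenerate. The sum $\sum_j|J_n(s+j\vep)|\,\psi_n(s+j\vep)$ is thus an upper Riemann sum for $\int\psi=\kappa/2$. Integrating over $s$, we obtain $\int|J_n|\psi_n\geq\vep\kappa/2$.

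Likewise, $\psi_n(y)^2\leq\frac34T(G_n(y))+\frac34\osc_{J_n(y)}T$. Lemma \ref{lem:est}(iii), applied for each $s$, yields
\[
\int\psi_n^2\leq\frac34\int T(G_n(y))\,dy+Cn.
\]
Let $x_1\leq\dots\leq x_{2^n}$ be the positions of generation $n$. A summation by parts gives
\[
\int T(G_n(y))\,dy=\sum_{i=1}^{2^n-1}T(i2^{-n})(x_{i+1}-x_i)=\langle A,h^*\rangle_n=\sum_{k=1}^n\langle A,\nabla h^*\rangle_k.
\]
The last equality holds because $A$ is a flow and $h^*(\emptyset)=0$.
\end{proof}

\subsection{The excess cost}

Let $\theta_k=\frac34\sum_{n=k}^N4^{n-N}=1-4^{k-N-1}$. We define two functionals, both nonnegative by \eqref{eq:sort}:
\[
\Y(h)=D(h)-D(h^*)+\frac12\sum_{k=1}^N\|\nabla h^*-L\theta_kA\|_k^2,\qquad \X(h)=\Y(h)+\beta\sum_{n=1}^N(V_n+K_n).
\]

\begin{proposition}\label{prop:lower}
Every configuration satisfies
\begin{equation}\label{eq:tent}
D(h)+\frac\beta\vep\sum_{n=1}^N\int W_n^2\geq\kappa L^2+\Y(h)+\beta\sum_{n=1}^NV_n-CNL,
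\end{equation}
and hence
\begin{equation}\label{eq:lower}
S(h)\geq\kappa L^2-\beta2^{N+1}+\X(h)-CNL.
\end{equation}
\end{proposition}

\begin{proof}
We sum Lemma \ref{lem:one} over $n$. Since $4^{-N}L^2\leq C$, the left-hand side of \eqref{eq:tent} is at least
\[
D(h)-L\sum_k\theta_k\langle A,\nabla h^*\rangle_k+\frac43\kappa L^2+\beta\sum_nV_n-CNL.
\]
The first two terms add up to $\Y(h)-\frac12L^2\sum_k\theta_k^2\|A\|_k^2$. By Lemma \ref{lem:A}, this is at least $\Y(h)-\frac13\kappa L^2$, which proves \eqref{eq:tent}. Inequality \eqref{eq:lower} then follows from \eqref{eq:split}.
\end{proof}

\begin{lemma}\label{lem:Y}
Every configuration satisfies
\begin{align}
\max_{|v|\leq N}|h^*(v)-LH(v)|&\leq\sqrt{2N\Y(h)}+C,\label{eq:sup}\\
2^{-N/2}\|h^*-LH\|_N&\leq\sqrt{2\Y(h)}+C,\label{eq:l2}\\
\sum_{k=1}^N\big(\|\nabla h\|_k-L\|A\|_k\big)_+^2&\leq2\Y(h).\label{eq:levels}
\end{align}
\end{lemma}

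\begin{proof}
Put $p_k=\nabla h^*-L\theta_kA$ on $\T_k$, so that $\sum_k\|p_k\|_k^2\leq2\Y$. By Lemma \ref{lem:est}(i),
\[
\Big|h^*(v)-LH(v)-\sum_{k=1}^{|v|}p_k(v|k)\Big|\leq CL\sum_{k=1}^N4^{k-N}2^{-2k/3}\leq C.
\]
The Cauchy--Schwarz inequality gives \eqref{eq:sup}. Minkowski's inequality bounds the left-hand side of \eqref{eq:l2} by $\sum_k2^{-k/2}\|p_k\|_k+C$, which gives \eqref{eq:l2}.

The contribution of generation $k$ to $2\Y$ is
\[
\|\nabla h\|_k^2-2L\theta_k\langle A,\nabla h^*\rangle_k+L^2\theta_k^2\|A\|_k^2.
\]
By \eqref{eq:sort}, this is at least $(\|\nabla h\|_k-L\theta_k\|A\|_k)^2$. Since $\theta_k\leq1$, we obtain \eqref{eq:levels}.
\end{proof}

\section{The cost of a configuration: upper bound}\label{sec:upper}

We now round $LH$ to a lattice. The spacing is left free, because the Gibbs measure needs some room around each site.

\begin{lemma}\label{lem:round}
Let $a>0$. There is a configuration $g$ with values in $a\Z$ such that
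\begin{equation}\label{eq:roundD}
D(g+\xi)\leq\frac\kappa3L^2+D(\xi)+CN^2L
\end{equation}
for every configuration $\xi$ with values in $[0,a]$, and
\begin{equation}\label{eq:roundR}
\sum_{n=1}^N\#\{(u,v)\in\T_n^2:g(u)=g(v)\}\leq\frac{2\kappa}3\,\frac{a4^N}L+CN^3L.
\end{equation}
The constant $C$ is uniform for $a$ in compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
Let $s$ be uniform on $[0,a)$, and put $g(v)=a\lfloor(LH(v)+s)/a\rfloor$. The increment $\nabla g(v)$ has mean $LA(v)$, and it takes at most two values, the multiples of $a$ on either side of this mean. Hence
\[
\mathbb E|\nabla g(v)|=L|A(v)|,\qquad \mathbb E|\nabla g(v)|^2\leq L^2A(v)^2+aL|A(v)|.
\]
By Lemmas \ref{lem:A} and \ref{lem:est}(ii), we can fix $s$ so that $D(g)+a\sum_v|\nabla g(v)|\leq\frac\kappa3L^2+CN^2L$. Since $|\nabla\xi|\leq a$, this proves \eqref{eq:roundD}.

Let $y_j=(ja-s)/L$ and $q_j=F(y_{j+1})-F(y_j)$. The number of particles of generation $n$ at the site $ja$ is $2^nq_j+\eta_{j+1}-\eta_j$, where
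\[
\eta_j=\#\{v\in\T_n:H(v)<y_j\}-2^nF(y_j).
\]
Lemma \ref{lem:est}(iv) gives $|\eta_j|\leq CN$. Also, $\eta_j=0$ when $|y_j|>b$, which leaves at most $CL$ indices. We expand the squares and sum the cross term by parts. The $n$-th term in \eqref{eq:roundR} is then at most
\begin{equation}\label{eq:three}
4^n\sum_jq_j^2+CN2^n\sum_j|q_j-q_{j-1}|+CN^2L.
\end{equation}
The Cauchy--Schwarz inequality gives $\sum_jq_j^2\leq\frac aL\int\rho^2=\frac{a\kappa}{2L}$.

For the middle term, let $o_j$ be the oscillation of $\rho$ over $[y_j,y_{j+1}]$. Then $|q_j-q_{j-1}|\leq\frac aL(o_{j-1}+o_j)$. Since $\rho\geq0$, the number $o_j^2$ is at most the oscillation of $\rho^2=\frac34T\circ F$ over the same interval. At most $CL$ of the $o_j$ are nonzero, so Lemma \ref{lem:est}(iii) gives $\sum_jo_j^2\leq CN$, and thus $\sum_jo_j\leq C\sqrt{NL}$. The middle term of \eqref{eq:three} is therefore at most $CN^{3/2}2^NL^{-1/2}\leq CN^2L$. Summing over $n$ proves \eqref{eq:roundR}.
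\end{proof}

\begin{proposition}\label{prop:upper}
With $\sigma=\frac23\log2$,
\[
\min S\leq\kappa L^2-\beta2^{N+1}+CN^3L,\qquad Z_N\geq\exp\big(-\kappa L^2-\sigma N2^N-C2^N\big).
\]
\end{proposition}

\begin{proof}
Let $w\in[0,1]$, and apply Lemma \ref{lem:round} with $a=\vep+w$. If $\xi\in[0,w]^M$, then two particles with different values of $g$ are at distance at least $\vep$ in $g+\xi$. Furthermore, $D(\xi)\leq w^2M\leq CwL^2$. The count in \eqref{eq:roundR} includes the $M$ diagonal pairs, so
\[
S(g+\xi)\leq\kappa L^2-\beta M+CwL^2+CN^3L.
\]
Taking $w=0$ proves the first bound. For $w=2^{-N/3}$, the right-hand side is at most $\kappa L^2+C2^N$, on a cube of volume $w^M\geq e^{-\sigma N2^N}$. This proves the second bound.
\end{proof}

\section{The partition function}\label{sec:Z}

The aim of this section is to integrate \eqref{eq:lower}. We divide $\R^M$ into the cubes $\mathcal C_z=\vep(z+[0,1)^M)$, $z\in\Z^M$, and we write $\Y_z=\inf_{\mathcal C_z}\Y$. The first lemma counts the relevant cubes. The second is the classical computation for a one-dimensional gas with linear attraction \cite{Rybicki}, and it will control the integral within a cube.

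\begin{lemma}\label{lem:cubes}
We have $\sum_{z\in\Z^M}e^{-\Y_z/4}\leq e^{C2^N}$.
\end{lemma}

\begin{proof}
Set $z(\emptyset)=0$, $s_k=L\|A\|_k+\vep2^{k/2}$ and $t_k=\vep^22^k/s_k^2\in(0,1]$. On $\mathcal C_z$, we have $\|\nabla h\|_k\geq\vep\|\nabla z\|_k-\vep2^{k/2}$. Also, $(x-s)_+^2\geq t(x^2/2-s^2)$ for $x,s\geq0$ and $t\in[0,1]$. Hence \eqref{eq:levels} gives
\[
2\Y_z\geq\sum_k\big(\vep\|\nabla z\|_k-s_k\big)_+^2\geq\frac{\vep^2}2\sum_kt_k\|\nabla z\|_k^2-\vep^2M.
\]
The map $z\mapsto\nabla z$ is a bijection of $\Z^M$. Therefore
\[
\sum_ze^{-\Y_z/4}\leq C^M\prod_{k=1}^N\Big(\sum_{j\in\Z}e^{-\vep^2t_kj^2/16}\Big)^{2^k}\leq\prod_{k=1}^N\big(Ct_k^{-1/2}\big)^{2^k}.
\]
By Lemma \ref{lem:est}(i), $t_k^{-1/2}\leq C2^{2(N-k)/3}$. The result follows because $\sum_k2^k(N-k+1)\leq C2^N$.
\end{proof}

\begin{lemma}\label{lem:clump}
For every integer $p\geq1$,
\[
\int_{[0,1]^p}\exp\Big(-\frac\beta2\sum_{i,j=1}^p|x_i-x_j|\Big)\,dx\leq\Big(\frac Cp\Big)^p.
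\]
\end{lemma}

\begin{proof}
Order the points, and let $g_1,\dots,g_{p-1}$ be the gaps between them. Then $\frac12\sum_{i,j}|x_i-x_j|=\sum_kk(p-k)g_k$. We integrate the smallest point over $[0,1]$ and each gap over $(0,\infty)$. This bounds the integral by $p!\,\beta^{1-p}/((p-1)!)^2=p^2\beta^{1-p}/p!$.
\end{proof}

\begin{proposition}\label{prop:entropy}
We have $\int_{\R^M}e^{-\X(h)/2}\,dh\leq\exp(-\sigma N2^N+C2^N)$.
\end{proposition}

\begin{proof}
Fix $z$, and let $p_{n,j}=\#\{v\in\T_n:z(v)=j\}$. On $\mathcal C_z$, two particles with the same value of $z$ are at distance less than $\vep$. We keep only these pairs in $K_n$ and apply Lemma \ref{lem:clump} to each group. With the convention $0^0=1$, this gives
\begin{equation}\label{eq:cube}
\int_{\mathcal C_z}e^{-\X/2}\leq C^Me^{-\Y_z/2}\prod_{n,j}p_{n,j}^{-p_{n,j}}.
\end{equation}
Let $(\lambda_j)_{j\in\Z}$ be the probability distribution proportional to $e^{-|j|/L}$, so that $\lambda_j\geq e^{-|j|/L}/(CL)$. Relative entropy is nonnegative, which means that $\sum_jp_{n,j}\log(p_{n,j}/(2^n\lambda_j))\geq0$. Consequently,
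\[
-\sum_{n,j}p_{n,j}\log p_{n,j}\leq\sum_{n=1}^N2^n\log\frac{CL}{2^n}+\frac1L\sum_v|z(v)|.
\]
The first sum on the right equals $-\sigma N2^N+O(2^N)$. By \eqref{eq:sup}, we have $|z(v)|\leq C(L+\sqrt{N\Y_z})$ for every $v$. Thus
\[
\frac1L\sum_v|z(v)|\leq C2^N+\frac{\Y_z}4+\frac{CN4^N}{L^2}\leq C2^N+\frac{\Y_z}4.
\]
The right-hand side of \eqref{eq:cube} is therefore at most $\exp(-\sigma N2^N+C2^N-\Y_z/4)$. We sum over $z$ using Lemma \ref{lem:cubes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:cost}]
The expansion of $\min S$ follows from Propositions \ref{prop:lower} and \ref{prop:upper}. By \eqref{eq:lower} and Proposition \ref{prop:entropy},
\begin{equation}\label{eq:expmoment}
Z_N\leq Z_N\int e^{\X/2}\,d\mathbf P_N\leq\exp\big(-\kappa L^2-\sigma N2^N+C2^N\big).
\end{equation}
Proposition \ref{prop:upper} provides the matching lower bound.
\end{proof}

\section{Convergence to the limit shape}\label{sec:shape}

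This section proves Theorem \ref{th:shape}, whose last assertion is Corollary \ref{cor:rho}. Dividing \eqref{eq:expmoment} by the lower bound on $Z_N$ gives $\int e^{\X/2}d\mathbf P_N\leq e^{C2^N}$. By Markov's inequality, there is a constant $C_1$ such that
\[
\G_N=\{h:\X(h)\leq C_12^N\}
\]
has probability at least $1-e^{-2^N}$. By Propositions \ref{prop:lower} and \ref{prop:upper}, every minimiser satisfies $\X\leq CN^3L$, so it belongs to $\G_N$.

\subsection{The positions on the scale $L$}

\begin{proof}[Proof of Theorem \ref{th:shape}(i)]
Let $h\in\G_N$. By \eqref{eq:sup},
\begin{equation}\label{eq:Delta}
\max_{|v|\leq N}|h^*(v)-LH(v)|\leq\Delta:=C\sqrt N\,2^{N/2}.
\end{equation}
For the last vertex $v$ of $\T_N$, we have $0\leq b-H(v)\leq b-f_v+|A(v)|\leq C2^{-2N/3}$. This locates the maximum, and the minimum is treated in the same way. Since $F$ is Lipschitz, \eqref{eq:Delta} and Lemma \ref{lem:est}(iv) give $|G_N(Ly)-F(y)|\leq C\Delta/L+CN2^{-N}$ for all $y$.
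\end{proof}

\begin{proof}[Proof of Theorem \ref{th:shape}(ii)]
Let $n_1=\lfloor N/7\rfloor$. By \eqref{eq:Delta} and Lemma \ref{lem:est}(v), any two particles of a generation $k\leq n_1$ are at distance at least $cL2^{-n_1}-2\Delta\geq c2^{11N/21}$.

Suppose that $u,v\in\T_k$, with $k\leq n_1$, satisfy $h(u^-)<h(v^-)$ and $h(u)>h(v)$. Exchanging their parents lowers $\frac12\|\nabla h\|_k^2$ by
\[
\big(h(v^-)-h(u^-)\big)\big(h(u)-h(v)\big)\geq c2^{22N/21}.
\]
The increasing pairing is optimal, so $\Y(h)\geq c2^{22N/21}$. This contradicts $h\in\G_N$. Hence, up to generation $n_1$, children inherit the order of their parents. If $\pi$ is the automorphism that orders each pair of siblings by position, then $h\circ\pi=h^*$ on these generations.

For later generations, we add up the increments along the ancestral line. By \eqref{eq:levels} and Lemma \ref{lem:est}(ii), every $v$ satisfies
\[
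|h(\pi v)-LH(v)|\leq\Delta+\sum_{k=n_1+1}^N\big(\|\nabla h\|_k+L\|A\|_k\big)\leq\Delta+N\sqrt{2\Y(h)}+C\sqrt N\,2^{-N/14}L.
\]
For large $N$, the right-hand side is at most $2^{-N/15}L$.
\end{proof}

\begin{rem}
For minimisers, the bound $\X\leq CN^3L$ improves the error in \eqref{eq:Delta}, and hence in the positions of the extreme particles, to $O(N^22^{N/3})$.
\end{rem}

\subsection{The lattice of clumps}

\begin{proof}[Proof of Theorem \ref{th:shape}(iii)]
Take any sequence $h=h_N\in\G_N$. Let $\nu$ be the measure that gives mass $1/m_N$ to each particle of generation $N$, and let $\omega(y)=\nu((y-\vep,y])=W_N(y)/m_N$. Define
\[
\Gamma(x)=\Big|\int\chi(x'-x)\,\nu(dx')-\rho(x/L)\sum_j\chi(j\vep)\Big|.
\]
Since $\nu$ has total mass $L/\vep$, we have to prove that $\int\Gamma\,d\nu=o(L)$.

We have $m_N^2\asymp L$ and $V_N+K_N\leq C2^N=o(L^2)$. By (i), $\psi_N(y)-\rho(y/L)\to0$ uniformly in $y$, and both functions vanish outside $[-2bL,2bL]$. Writing $k(x)=|x|\mathbf 1_{\{|x|<\vep\}}$, we deduce that
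\begin{equation}\label{eq:defect}
\int\big(\omega(x)-\rho(x/L)\big)^2dx+\iint k(x-x')\,\nu(dx')\nu(dx)=o(L).
\end{equation}
Let $B_i=[i\vep,(i+1)\vep)$. Let $E_i(t)$ be the left-hand side of \eqref{eq:defect} with $x$ restricted to $|x-i\vep|\leq t$. For fixed $t$, we have $\sum_iE_i(t)=o(L)$. We can therefore choose $t_N\to\infty$ so slowly that $E_i(t_N)\leq1/t_N$ for all but $o(L)$ indices. We call the indices that satisfy this inequality \emph{regular}.

For $y\in B_i$, we have $\nu(B_i)\leq\omega(y)+\omega(y+\vep)$. Thus $\nu(B_i)^2\leq C(1+E_i(2\vep))$, and
\[
\int_{B_i}\Gamma\,d\nu\leq C\big(1+E_i(t_0)\big)
\]
with $C$ and $t_0$ depending on $\chi$. The indices that are not regular therefore contribute $o(L)$. At most $CL$ of the intervals $B_i$ carry mass. It is thus enough to show that $\int_{B_i}\Gamma\,d\nu\to0$ along every sequence of regular indices $i=i_N$.

Translate $\nu$ by $-i\vep$. The translated measures have locally bounded mass. Along a subsequence, they converge vaguely to a measure $\nu_\infty$, and $\rho(i\vep/L)$ converges to some $r\geq0$. Since $E_i(t_N)\to0$ and $k$ is nonnegative and lower semicontinuous,
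\[
\nu_\infty((y-\vep,y])=r\ \text{ for almost every }y,\qquad \iint k(x-x')\,\nu_\infty(dx')\nu_\infty(dx)=0.
\]
By the second identity, distinct points of the support of $\nu_\infty$ are at least $\vep$ apart. If $r>0$, the first identity then forces every gap to have length exactly $\vep$ and every atom to have mass $r$. If $r=0$, then $\nu_\infty=0$.

In both cases, $\Gamma(i\vep+\cdot)$ converges uniformly on $[0,\vep]$ to a continuous function that vanishes on the support of $\nu_\infty$. Hence $\int_{B_i}\Gamma\,d\nu\to0$ along this subsequence. Every subsequence has a further subsequence of this kind, which completes the proof.
\end{proof}

\section{Other pair potentials}\label{sec:univ}

\begin{proof}[Proof of Theorem \ref{th:univ}]
Fix $\eta\in(0,1)$, and let $\phi$ vanish outside $(-r,r)$. In this proof, $L=e(\phi)^{1/3}2^{2N/3}$, and the constants $C$ may depend on $\eta$ and $\phi$.

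We start with the upper bounds. Since $\ell e_\ell\leq e(\phi)$, we can choose $\ell$ so large that $a=\ell+r+1$ satisfies $ae_\ell<(1+\eta)e(\phi)$. Convolve a minimiser for $e_\ell$ with the uniform law on a short interval. As $\phi$ is continuous, this gives a probability measure $\nu$ on $[0,\ell+1]$ with bounded density such that $a\iint\phi(x-y)\,\nu(dx)\nu(dy)<(1+\eta)e(\phi)$.

Let $g$ be given by Lemma \ref{lem:round}, applied with $\beta\vep=e(\phi)$, and let $\xi$ have law $\nu^{\otimes M}$. In $g+\xi$, particles with different values of $g$ do not interact. Hence
\[
\mathbb E\,S(g+\xi)\leq\frac\kappa3L^2+(1+\eta)\frac{2\kappa}3L^2+C2^N.
\]
This bounds $\min S$. The law of $g+\xi$ has density at most $C^M$, so Jensen's inequality also gives $-\log Z_N\leq\mathbb E\,S(g+\xi)+C2^N$. Since $\eta$ is arbitrary, both quantities are at most $(1+o(1))\kappa L^2$.

For the lower bounds, choose a new $\ell$ such that $L'=(\ell e_\ell)^{1/3}2^{2N/3}\geq(1-\eta)L$. Cut the line into intervals of length $\ell$. An interval that contains $p$ particles of generation $n$ contributes at least $e_\ell p^2$ to $\sum_{u,v\in\T_n}\phi(h(u)-h(v))$. Averaging over the position of the cuts, we see that this sum is at least $\frac{e_\ell}\ell\int W_n^2$, where $W_n$ is defined with windows of length $\ell$. We apply \eqref{eq:tent} with $(\beta,\vep)=(e_\ell,\ell)$, and denote the corresponding functional by $\Y'$. This gives
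\[
S(h)\geq\kappa L'^2+\Y'(h)-C2^N.
\]
By Lemma \ref{lem:cubes}, $\int e^{-\Y'/2}\leq e^{C2^N}$. The lower bounds on $\min S$ and on $-\log Z_N$ follow.

The same inequalities give $\int e^{\Y'/2}d\mathbf P_N\leq\exp(2\eta\kappa L^2+o(L^2))$. Thus $\Y'\leq5\eta\kappa L^2$ with probability tending to one, and this bound also holds for minimisers when $N$ is large. Whenever it holds, \eqref{eq:l2} yields
\[
2^{-N/2}\|h^*/L-H\|_N\leq\sqrt{10\eta\kappa}+\eta b+o(1).
\]
By Lemma \ref{lem:est}(iv), the empirical distribution of $H$ on $\T_N$ converges to $\rho(y)\,dy$. We conclude by letting $\eta\to0$.
\end{proof}

\section{The case $d\geq2$: the order of the cost}\label{sec:dim}

On the line, most of the spreading cost is paid by the first few generations, and this is why the tree is visible in $\rho$. The situation changes in higher dimensions. Define $S$ in the same way for configurations with values in $\R^d$, and let $Z_N=(2\pi)^{-dM/2}\int e^{-S}$.

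\begin{proposition}
Both $\min S$ and $-\log Z_N$ are of order $\sqrt N\,2^N$ if $d=2$, and of order $2^N$ if $d\geq3$.
\end{proposition}

\begin{proof}
Take a cube of side $\ell$ centred at the origin, and halve it repeatedly, cycling through the coordinates. This assigns to each $v\in\T_n$ a box whose sides are of order $\ell2^{-n/d}$. If every particle is within distance $1$ of the centre of its box, then
\[
S\leq C\ell^2\sum_{k=1}^N2^{k(1-2/d)}+C4^N\ell^{-d}+C2^N.
\]
These configurations have volume at least $c^M$. Both upper bounds follow on taking $\ell^2=2^N/\sqrt N$ when $d=2$, and $\ell^d=2^N$ when $d\geq3$.

In any dimension, each pair of siblings in $\T_N$ costs at least $\min(2\beta,\vep^2/4)$, so $\min S\geq c2^N$. For the free walk, these pairs are close independently of each other, each with the same positive probability. Hence $Z_N\leq e^{-c2^N}$.

Now let $d=2$, and put $\alpha=4^N/(R_N+2^N)\leq2^N$. Tile the plane by squares of diameter $\vep/2$. By the Cauchy--Schwarz inequality, any $p$ squares contain a fraction at most $\sqrt{p/\alpha}$ of generation $N$. For $r\geq1$, the discs of radius $r$ around the particles of generation $n$ meet at most $C2^nr^2$ squares. Therefore, for $0\leq n\leq\log_2\alpha-C$, at least half of the $v\in\T_N$ satisfy $|h(v)-h(v|n)|\geq c\sqrt\alpha\,2^{-n/2}$. The inequalities of Minkowski and Cauchy--Schwarz now give
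\[
c\alpha\leq\Big(\sum_{k=n+1}^N2^{(n-k)/2}\|\nabla h\|_k\Big)^2\leq C\sum_{k=n+1}^N2^{(n-k)/2}\|\nabla h\|_k^2.
\]
If $\alpha\geq2^{N/2}$, summing over $n$ shows that $D(h)\geq cN\alpha$. In this case,
\[
S(h)\geq cN\alpha+\beta4^N/\alpha-\beta2^N\geq c\sqrt N\,2^N.
\]
If $\alpha<2^{N/2}$, the term $\beta R_N$ alone exceeds this bound. Finally, $S\geq\frac12\min S+\frac12D$ gives $Z_N\leq2^Me^{-\frac12\min S}$, which proves the lower bound on $-\log Z_N$.
\end{proof}

\appendix

\section{Bounds on the constant $\kappa$}\label{app}

We show that $243/400\leq\kappa^3<3/4$. Let $\tau=\sum_v2^{-|v|}\Lambda_v$ be Takagi's function. By Lemma \ref{lem:A} and the Cauchy--Schwarz inequality,
\[
\int_0^1\frac\tau\psi=4\int_0^1T=\sum_v2^{-|v|}\gamma_v\leq\Big(2\sum_v\gamma_v^2\Big)^{1/2}=\sqrt{4\kappa/3}.
\]
Since $\psi$ is not constant, $\kappa^2/4<\int\psi^2=\frac34\int T\leq\frac3{16}\sqrt{4\kappa/3}$. This is the upper bound.

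In the other direction, $(\int\sqrt\tau)^2\leq\int\psi\cdot\int\tau/\psi\leq\kappa^{3/2}/\sqrt3$. We have $\tau(x)=\sum_{n\geq0}2^{-n}\operatorname{dist}(2^nx,\Z)$. On $[0,1]$, the functions $\operatorname{dist}(2^nx,\Z)$ have mean $1/4$ and variance $1/48$. They are uncorrelated, because the Fourier series of $\operatorname{dist}(x,\Z)-1/4$ contains only odd frequencies. Thus $\int\tau=1/2$ and $\int\tau^2=5/18$. H\"older's inequality gives $(\int\sqrt\tau)^2\geq(\int\tau)^3/\int\tau^2=9/20$, and the lower bound follows.

\begin{thebibliography}{99}

\bibitem{Billingsley} P.~Billingsley. Van der Waerden's continuous nowhere differentiable function. \emph{Amer. Math. Monthly} 89, 1982.

\bibitem{BH} A.~Bovier and L.~Hartung. Branching Brownian motion with self-repulsion. \emph{Ann. Henri Poincar\'e} 24, 2023. arXiv:2102.07128.

\bibitem{BHH} A.~Bovier, L.~Hartung and F.~den Hollander. Self-repellent branching random walk. arXiv:2407.15533, 2024.

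\bibitem{CK} H.~Cohn and A.~Kumar. Universally optimal distribution of points on spheres. \emph{J. Amer. Math. Soc.} 20, 2007.

\bibitem{GdH} A.~Greven and F.~den Hollander. A variational characterization of the speed of a one-dimensional self-repellent random walk. \emph{Ann. Appl. Probab.} 3, 1993.

\bibitem{LLWL} C.~N.~Likos, A.~Lang, M.~Watzlawek and H.~L\"owen. Criterion for determining clustering versus reentrant melting behavior for bounded interaction potentials. \emph{Phys. Rev. E} 63, 2001.

\bibitem{Markov} Markovian self-repellent branching random walk. Preprint, arXiv:2612.39077, 2026.

\bibitem{Rybicki} G.~B.~Rybicki. Exact statistical mechanics of a one-dimensional self-gravitating system. \emph{Astrophys. Space Sci.} 14, 1971.

\bibitem{Suto} A.~S\"ut\H{o}. Ground state at high density. \emph{Comm. Math. Phys.} 305, 2011.

\bibitem{Takagi} T.~Takagi. A simple example of the continuous function without derivative. \emph{Proc. Phys.-Math. Soc. Japan} 1, 1903.

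\bibitem{Thompson} A.~C.~Thompson. On certain contraction mappings in a partially ordered vector space. \emph{Proc. Amer. Math. Soc.} 14, 1963.

\end{thebibliography}

\end{document}
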